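# Stability of groupoid C\*-algebras: the sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord and Skandalis proved that the C\*-algebra of a Lie groupoid with no orbit of dimension zero is stable. We determine what happens without smoothness. If the orbits of a locally compact groupoid $G$ have no isolated points and $\dim G^{(0)}\le 2n$, then $M_n(C^*(G))$ is stable. This bound is optimal for every $n$. If $G$ has enough continuous local bisections, then $C^*(G)$ itself is stable in every finite dimension. In particular, every action of a second countable locally compact group on a finite-dimensional space with no open stabilizer has a stable crossed product.

## 1. Introduction

A C\*-algebra $A$ is *stable* if $A\cong A\otimes\mathcal K$.

### Previous results

Hilsum and Skandalis [HS] proved that the C\*-algebra of a foliation of positive dimension is stable. Debord and Skandalis [DS, Theorem 1] extended this to all Lie groupoids whose anchor vanishes nowhere. Their proof uses flow boxes of vector fields. Outside the smooth category, the best results I know are the following.

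* A separable $C_0(Y)$-algebra with stable fibres is stable if $\dim Y<\infty$ [HRW, Proposition 3.4]. This applies to groupoids whose *orbit space* is Hausdorff and finite-dimensional.
* Crossed products by flows of finite Rokhlin dimension are stable, by Hirshberg, Szabó, Winter and Wu [HSWW]. This covers free flows on finite-dimensional spaces. Gardella, Hirshberg and Santiago [GHS] have a similar result for compact groups.
* Cao, Fang and Wu [CFW, Theorem 8.4] extended these two results to actions of finite Rokhlin dimension of residually compact groups with a non-open cocompact closed subgroup. By [EFR], this covers free actions on finite-dimensional spaces of those groups in this class that are connected Lie groups of polynomial growth.

### New results

All groupoids, groups and spaces are second countable and locally compact. A groupoid $G$ carries a Haar system. Its unit space $X$ is Hausdorff, but $G$ need only be locally Hausdorff. Dimension means covering dimension.

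We say that $G$ has **perfect orbits** if, for every $x\in X$, the isotropy group $G_x^x$ is not open in $G_x=s^{-1}(x)$. Equivalently, no orbit $G_x/G_x^x$ has an isolated point.

We say that $G$ has **enough bisections** if every arrow lies in the image of a continuous local section $\sigma$ of $s$ such that $r\circ\sigma$ is injective.

**Theorem A.** *Let $G$ have perfect orbits, and let $n\ge1$. Then $M_n(C^*(G))$ is stable in each of the following cases:*

*(a) $\dim X\le 2n$;*

*(b) $\dim X<\infty$ and $G$ has enough bisections. Here $n=1$ is allowed.*

*More generally, let $G$ be arbitrary and let $U\subset X$ be open and invariant. Suppose that $G|_U$ has perfect orbits and satisfies (a) or (b). Then $M_n(C^*(G))$ is stable if and only if $M_n(C^*(G|_{X\setminus U}))$ is stable.*

A Lie groupoid has enough bisections, and it has perfect orbits exactly when its anchor vanishes nowhere. So (b) contains the theorem of Debord and Skandalis. The last assertion strengthens it even in the smooth category: *for any Lie groupoid, $C^*(G)$ is stable if and only if $C^*(G|_F)$ is stable, where $F$ is the zero set of the anchor.*

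**Theorem B (sharpness).** *For every $d\ge1$ there is a compact Hausdorff principal groupoid $G$ with $\dim X=d$, all of whose orbits are nondegenerate continua, such that*
$$M_n(C^*(G))\text{ is stable}\iff 2n\ge d .$$

In particular, the statement "no orbit of dimension zero implies stability" fails for topological groupoids in dimension three. The first non-stable C\*-algebras with a stable matrix algebra are due to Rørdam [Rø].

**Theorem C (group actions).** *Let a group $H$ act on $X$ with no open stabilizer. Suppose that the fixed set of the identity component $H^\circ$ is finite-dimensional or empty. Then $C_0(X)\rtimes H$ is stable.*

*The dimension hypothesis cannot be dropped. For every $n$ there is a free action of $H=(\mathbb Z/2)^{\mathbb N}$ on a compact space $X$ such that $M_n(C(X)\rtimes H)$ is not stable.*

Theorem C needs no freeness, amenability, residual compactness or Rokhlin condition. Unlike the Rokhlin results above, it concerns only actions on spaces. For connected $H$ and arbitrary $X$, it shows that $C_0(X)\rtimes H$ is stable if and only if there is no fixed point, since a fixed point gives a character.

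Stability passes to quotients, so whenever these theorems show that a full C\*-algebra is stable, the reduced one is stable too.

The proof replaces flow boxes by bounded functions on $X$ that oscillate by a fixed amount on arbitrarily small pieces of orbits. Sections 3 and 4 show that $2n$ such real functions make $M_n(C^*(G))$ stable. Section 5 constructs them. Section 6 gives the counterexamples.

## 2. Preliminaries

Compact subsets of $G$ need not be Hausdorff. As usual, $C_c(G)$ is spanned by the compactly supported continuous functions on Hausdorff open subsets, extended by zero. Let $(\lambda^x)$ be the Haar system, and let $\lambda_x$ be the image of $\lambda^x$ under inversion. The maps $r$ and $s$ are open. Bounded continuous functions $h$ on $X$ are multipliers of $C^*(G)$, and for $a,b\in C_c(G)$,
$$(ahb)(\gamma)=\int a(\gamma\eta^{-1})\,h(r\eta)\,b(\eta)\,d\lambda_{s\gamma}(\eta).\tag{1}$$
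Uniform convergence of functions in $C_c(G)$ vanishing off a fixed compact set implies convergence in $C^*(G)$.

For $V\subset G$ and $S\subset X$, put
$$V\cdot S=r(V\cap s^{-1}S).$$
This set is open if $V$ and $S$ are open, and compact if they are compact. We have $(VV')\cdot S=V\cdot(V'\cdot S)$.

An **entourage** is an open set $N=N^{-1}\subset G$ containing $X$. Thus $x\in N\cdot x$, and $z\in N\cdot x$ if and only if $x\in N\cdot z$. Powers of an entourage are entourages.

**Lemma 1.**

1. *Let $V\subset G$ be open and $C\subset s(V)$ compact. There is $c\ge0$ in $C_c(V)$ with $\int c\,d\lambda_x\le1$ for all $x$, with equality on $C$.*
2. *If $K$ is a neighbourhood in $G$ of a compact set $C\subset X$, then $N\cap s^{-1}C\subset\operatorname{int}K$ for all sufficiently small entourages $N$.*
3. *Every entourage $N$ contains $L^3$ for some entourage $L$.*
4. *For $b\in C_c(G)$ and $\varepsilon>0$ there is an entourage $N$ with $|b(\nu\eta)-b(\eta)|<\varepsilon$ for all composable $\nu\in N$, $\eta\in G$.*
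5. *If $G$ has perfect orbits and $V\subset G$ is open, then $V\cdot x$ is empty or infinite.*

*Proof.* 1. By compactness, choose $c_0\ge0$ in $C_c(V)$ with $\psi_0(x)=\int c_0\,d\lambda_x\ge1$ on $C$. Divide it by $\max(1,\psi_0\circ s)$.

2\. Take $N\subset L\cap L^{-1}$, where $L=\operatorname{int}K\cup s^{-1}(X\setminus C)$.

3\. Choose a locally finite closed cover $(Z_i)$ of $X$ and symmetric open sets $V_i\supset Z_i$ in $G$ with $V_i^2\subset N$. The set $L_0=G\setminus\bigcup_i(s^{-1}Z_i\setminus V_i)$ is open and contains $X$, and $(L_0\cap L_0^{-1})^2\subset N$. Apply this twice.

4\. We may assume that $b$ has compact support $S$ in a Hausdorff open set $V$. The composable pairs with $\eta,\nu\eta\in V$ and $|b(\nu\eta)-b(\eta)|<\varepsilon$ form an open subset of $G^{(2)}$. It contains $(r\eta,\eta)$ for all $\eta\in S$. Since $G^{(2)}$ is closed in $G\times G$, the tube lemma gives an entourage for which the estimate holds when $\eta\in S$. By symmetry it also holds when $\nu\eta\in S$. In the remaining case both terms vanish.

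5\. If $V\cdot x$ is finite and nonempty, shrink $V$ so that $V\cdot x=\{z\}$. Pick $\gamma\in V\cap G_x$. Then $(V\cap G_x)\gamma^{-1}$ is a nonempty open subset of $G_z$ contained in $G_z^z$. Its right translates by $G_z^z$ cover $G_z^z$, which is therefore open. ∎

## 3. An ideal that detects stability

We use the criterion of Hjelmborg and Rørdam [HR], in the form given in [HSWW, Lemma 7.1]:

> A separable C\*-algebra $A$ is stable if and only if, for all $a\in A_+$ and $\varepsilon>0$, there is $z\in A$ with $\|z^*z-a\|<\varepsilon$ and $\|z^2\|<\varepsilon$.

Let $A$ be separable and fix a dense \*-subalgebra $A_0$. Let $J$ be the set of $b\in A$ with the following property. For every finite $\mathcal E\subset A_0$ and every $\varepsilon>0$, there are $v,w\in A$ with
$$\|w\|\le1,\qquad \|ev\|<\varepsilon\quad(e\in\mathcal E),\qquad \|w^*v-b\|<\varepsilon .\tag{2}$$
No bound on $\|v\|$ is required, and this will be essential. By approximation we can always take $v,w\in A_0$.

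**Lemma 2.**

1. *$J$ is a closed two-sided ideal.*
2. *$A$ is stable if and only if $J=A$.*
3. *If $I\subset J$ is a closed ideal of $A$, then $A$ is stable if and only if $A/I$ is stable.*

*Proof.* We first prove the following claim.

$(*)$ If the last condition in (2) is weakened to $\operatorname{dist}(b-w^*v,J)<\varepsilon$, it still follows that $b\in J$.

Let $v_1,w_1\in A_0$ satisfy the weakened conditions, and choose $b_2\in J$ with $\|b-w_1^*v_1-b_2\|<\varepsilon$. Choose a positive contraction $p\in A_0$ with $\|(1-p)v_1\|<\varepsilon$. Choose $v_2,w_2$ satisfying (2) for $b_2$ and the finite set $\mathcal E\cup\{p,w_1^*\}$. Put
$$v=2(v_1+v_2),\qquad w=\tfrac12\big(w_1+(1-p)w_2\big).$$
Then $\|w\|\le1$ and $\|ev\|<4\varepsilon$ for $e\in\mathcal E$. Moreover,
$$w^*v=w_1^*v_1+w_2^*v_2+w_1^*v_2+w_2^*(1-p)v_1-w_2^*pv_2$$
is within $5\varepsilon$ of $b$. This proves $(*)$.

1\. By $(*)$, the set $J$ is norm closed and closed under addition. It is closed under scalar multiplication, by rescaling $v$. For a contraction $a$, replacing $v$ by $va$, or $w$ by $wa^*$, shows that $Ja\subset J$ and $aJ\subset J$.

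2\. If $A$ is stable, there are isometries $s_k\in M(A)$ with $es_k\to0$ for all $e\in A$. Take $v=s_kb$ and $w=s_kp$, where $k$ is large and $p$ is a positive contraction with $\|pb-b\|<\varepsilon$.

Conversely, suppose $J=A$. It suffices to verify the criterion for a positive contraction $a\in A_0$. Let $0<\varepsilon<1$. Choose $v,w$ with
$$\|w\|\le1,\qquad\|av\|<\varepsilon^2,\qquad\|w^*v-a^{1/2}\|<\varepsilon.$$
Put $g=\min(1,a/\varepsilon)$, $v'=(1-g)v$ and $t=w^*v'$. Then $\|gv\|<\varepsilon$, so $\|t-a^{1/2}\|<2\varepsilon$. Define
$$z=v'(v'^*v'+\varepsilon)^{-1/2}|t|.$$
Since $t^*t\le v'^*v'$, we have
$$0\le t^*t-z^*z=\varepsilon\,|t|(v'^*v'+\varepsilon)^{-1}|t|\le\varepsilon .$$
In particular $\|z\|\le3$. Also $(a-\varepsilon)_+z=0$, so $\|az\|\le3\varepsilon$. As $\varepsilon\to0$ we get $z^*z\to a$ and $az\to0$. Hence $\|z^2\|^2=\|z^*(z^*z)z\|\to0$.

3\. Stability passes to quotients. Conversely, suppose $A/I$ is stable, and let $b,\mathcal E,\varepsilon$ be given. By part 2 we can solve (2) in $A/I$. Lift the solution to $v,w\in A$ with $\|w\|\le1$. Replace $v$ by $v(1-p)$, with $p$ far enough along an approximate unit of $I$. Then $\|ev\|<\varepsilon$ for $e\in\mathcal E$, and $\operatorname{dist}(b-w^*v,I)<\varepsilon$. By $(*)$, $J=A$. ∎

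## 4. Oscillation implies stability

**Definition.** A compact set $C\subset X$ is **$m$-oscillating** if there is $\theta>0$ with the following property. For every entourage $N$ there is a continuous $f:X\to\mathbb R^m$ with $|f|\le1$ and
$$\operatorname{diam}f(N\cdot x)>2\theta\qquad\text{for all }x\in C.$$

The point is that $\theta$ does not depend on $N$.

**Proposition 3.** *Let $U\subset X$ be open and invariant. Suppose every point of $U$ has a $2n$-oscillating compact neighbourhood. Then $M_n(C^*(G))$ is stable if and only if $M_n(C^*(G|_{X\setminus U}))$ is stable.*

*Proof.* Take $A=M_n(C^*(G))$ and $A_0=M_n(C_c(G))$. We use the standard exact sequence of full C\*-algebras (see [Re])
$$0\to C^*(G|_U)\to C^*(G)\to C^*(G|_{X\setminus U})\to0.$$
By Lemma 2, it suffices to show that $b\otimes e_{11}\in J$ for $b\in C_c(G|_U)$. By a partition of unity, we may assume that $b$ vanishes off $r^{-1}C$, where $C$ is $2n$-oscillating with constant $\theta$.

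Fix a compact neighbourhood $K$ of $C$ in $G$. Let $N$ be an entourage small enough for Lemma 1(2), and let $f:X\to\mathbb R^{2n}=\mathbb C^n$ be as in the definition. Write $df(\nu)=f(r\nu)-f(s\nu)$. The open set
$$\Omega=\{\nu\in N\cap\operatorname{int}K:\ |df(\nu)|>\theta\}$$
satisfies $C\subset s(\Omega)$. Choose $c\in C_c(\Omega)$ as in Lemma 1(1), and define
$$\beta=\frac{c\,df}{|df|^2}\in C_c(\Omega)^n,\qquad u(x)=\int\beta\,d\lambda^x-\int\beta\,d\lambda_x .$$
Then $u\in C_c(X,\mathbb C^n)$, and
$$(df)^*\beta=c,\qquad\int|\beta|\,d\lambda_x\le1/\theta .\tag{3}$$

For $\Psi\in C_c(G_x)$ we have the summation by parts formula
$$\int\Psi(\eta)\,u(r\eta)\,d\lambda_x(\eta)=\iint\big[\Psi(\nu\eta)-\Psi(\eta)\big]\beta(\nu)\,d\lambda_{r\eta}(\nu)\,d\lambda_x(\eta).\tag{4}$$
Indeed, by invariance of the Haar system and Fubini's theorem, the term containing $\Psi(\nu\eta)$ equals
$$\iint\Psi(\zeta)\,\beta(\zeta\eta^{-1})\,d\lambda_x(\eta)\,d\lambda_x(\zeta)=\int\Psi(\zeta)\Big(\int\beta\,d\lambda^{r\zeta}\Big)d\lambda_x(\zeta).$$

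Let $a\in C_c(G)$. Let $S_a,S_b$ be compact sets off which $a,b$ vanish. Put $\Phi_\gamma(\eta)=a(\gamma\eta^{-1})b(\eta)$ for $\eta\in G_{s\gamma}$, and
$$\omega(N)=\sup_{\gamma,\ \eta,\ \nu\in N}|\Phi_\gamma(\nu\eta)-\Phi_\gamma(\eta)|.$$
Lemma 1(4), applied to $b$ and $a^*$, shows that $\omega(N)\to0$ as $N$ shrinks. For $\nu\in K$, the difference vanishes unless $\eta$ lies in the compact set $S=S_b\cup K^{-1}S_b$. Let $\Lambda=\sup_x\lambda_x(S)<\infty$.

By (1), (3) and (4) with $\Psi=\Phi_\gamma$,
$$|(au_ib)(\gamma)|\le\Lambda\,\omega(N)/\theta\qquad(1\le i\le n).\tag{5}$$

Next apply the $i$-th component of (4) to $\Psi=\Phi_\gamma\cdot(\bar f_i\circ r)$, and sum over $i$. The integrand on the right becomes
$$\big[\Phi_\gamma(\nu\eta)-\Phi_\gamma(\eta)\big]\,f(r\nu)^*\beta(\nu)+\Phi_\gamma(\eta)\,c(\nu).$$
The second term integrates to $(ab)(\gamma)$, because $\int c\,d\lambda_{r\eta}=1$ whenever $b(\eta)\ne0$. Therefore
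$$\big|(a(f^*u)b-ab)(\gamma)\big|\le\Lambda\,\omega(N)/\theta .\tag{6}$$

The functions in (5) and (6) vanish off the fixed compact set $S_aS_b$, and $f,u$ do not depend on $a$. So, as $N$ shrinks,
$$au_ib\to0\quad\text{and}\quad a(f^*u)b\to ab\qquad\text{in }C^*(G),\text{ for every }a\in C_c(G).$$

Now fix $a\in C_c(G)$ with $\|a\|\le1$, and put
$$v=\sum_iu_ib\otimes e_{i1},\qquad w=\sum_if_ia^*\otimes e_{i1}.$$
Then $\|w\|\le1$, $ev\to0$ for every $e\in A_0$, and $w^*v\to ab\otimes e_{11}$. Hence $ab\otimes e_{11}\in J$. Since $J$ is closed, $b\otimes e_{11}\in J$. ∎

## 5. Constructing oscillating functions

In Lemmas 4 and 5 and Proposition 6, $G$ has perfect orbits and $\dim X\le d<\infty$.

Fix an entourage $N$. Call $T\subset X$ **thin** if $N\cdot x\not\subset T$ for all $x\in T$. Subsets of thin sets are thin. Singletons are thin by Lemma 1(5).

Every compact thin set $T$ has a compact thin neighbourhood. To see this, let $T_1\supset T_2\supset\cdots$ be compact neighbourhoods of $T$ with intersection $T$. The open sets $N\cdot(X\setminus T_j)$ increase and cover $X$. One of them contains $T_1$, and the corresponding $T_j$ is thin.

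The next lemma adapts the colour reduction of Cole and Vishkin [CV] and Linial [Li] from distributed computing.

**Lemma 4.** *There is a number $M(d)$, depending only on $d$, such that every compact $C\subset X$ is covered by $M(d)$ compact thin sets.*

*Proof.* Finite covers by compact thin sets exist by the preceding remarks. Let $M$ be the least size of one, and suppose $M\ge2$. Thicken its members and then shrink them, using $\dim C\le d$. This gives a relatively open cover $V_1,\dots,V_M$ of $C$ such that the closures $T_i=\overline{V_i}$ are thin and no point lies in more than $d+1$ of them.

Label the indices by distinct binary words of length $k=\lceil\log_2M\rceil$. A *pattern* $\alpha$ is a list of $d+1$ pairs (position, digit), with repetitions allowed. There are $(2k)^{d+1}$ patterns. Let $V_\alpha$ and $T_\alpha$ be the unions of the $V_i$ and of the $T_i$ over the indices $i$ whose word matches $\alpha$. Put
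$$W_\alpha=V_\alpha\cap N\cdot(X\setminus T_\alpha).$$
This set is open in $C$. It is thin because $W_\alpha\subset T_\alpha$.

The $W_\alpha$ cover $C$. Indeed, let $x\in V_i$ and choose $z\in N\cdot x\setminus T_i$. At most $d+1$ indices $j$ satisfy $z\in T_j$, and all of them differ from $i$. So some pattern $\alpha$ matches $i$ and none of these $j$. Then $z\notin T_\alpha$, and $x\in W_\alpha$.

Take a closed shrinking of $(W_\alpha)$. Minimality gives $M\le(2\lceil\log_2M\rceil)^{d+1}$, which bounds $M$ in terms of $d$. ∎

We now use two classical facts about a compact metrizable space $Z$ of dimension at most $d$.

* Nowhere vanishing maps are dense in $C(Z,\mathbb R^{d+1})$ [HW, Chapter VI].
* If $m\ge d$, maps whose fibres have dimension at most zero are dense in $C(Z,\mathbb R^m)$ [Hu].

**Lemma 5.** *Let $m\ge1$. Assume that $m\ge d$ or that $G$ has enough bisections. Let $T$ be compact and thin, let $f_0:X\to\mathbb R^m$ be continuous, and let $\varepsilon>0$. Then there is a continuous $f$ with $|f-f_0|\le3\varepsilon$ and*
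$$\operatorname{diam}f(N^3\cdot x)>\varepsilon/3\qquad(x\in T).$$

*Proof.* Let $C$ be a compact thin neighbourhood of $T$, with interior $C^\circ$. Apply Lemma 1(1) to $C$ and the open set $N'=N\cap r^{-1}(X\setminus C)$. We get a function $c$ vanishing off a compact set $K_0\subset N'$. For a continuous function $g$ on $X$, define
$$Pg(x)=\int c(\nu)\,g(r\nu)\,d\lambda_x(\nu)\qquad(x\in C).$$
The function $Pg$ is continuous. It depends only on the restriction of $g$ to $r(K_0)\subset X\setminus C$. Since $Pg(x)$ is an average of values of $g$ on $N\cdot x$,
$$\operatorname{diam}g(N\cdot x)\ge|g(x)-Pg(x)|.\tag{7}$$

**Step 1: general position on $C$.** For a continuous $\varphi:C\to\mathbb R^m$, put
$$B=\varphi^{-1}(0),\qquad D=T\setminus N^2\cdot(C^\circ\setminus B)=\{x\in T:\ (N^2\cdot x)\cap C^\circ\subset B\}.$$
Both sets are compact, and $D\subset B\cap C^\circ$. We claim that $\varphi$ can be chosen so that
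$$|\varphi-(f_0-Pf_0)|\le\varepsilon,\qquad\text{and either }\dim B\le0\text{ or }D=\emptyset .$$

If $m\ge d$, this follows from the second fact above.

Suppose instead that $G$ has enough bisections. Given $x\in T$, Lemma 1(5) provides $d+1$ arrows in $N\cap G_x$ with distinct ranges in $C^\circ$. Bisections through them give a compact neighbourhood $Z$ of $x$ and embeddings $\tau_0,\dots,\tau_d:Z\to C^\circ$. We may take these to have disjoint images and to satisfy $\tau_i(z)\in N\cdot z$.

Consider the maps $\varphi$ for which $(\varphi\tau_0,\dots,\varphi\tau_d)$ has no zero on $Z$. They form an open subset of $C(C,\mathbb R^m)$. It is dense, by the first fact and Tietze's theorem. Cover $T$ by finitely many such $Z$, and choose $\varphi$ in the intersection of the corresponding dense open sets. Then $D=\emptyset$.

**Step 2: the exceptional set $D$.** We construct a compact set $K\subset N'$ and a continuous $f_1$ with $|f_1-f_0|\le\varepsilon$ such that
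$$\operatorname{diam}f_1\big((N^3\cdot x)\cap r(K)\big)\ge\varepsilon/2\qquad(x\in D).\tag{8}$$
If $D=\emptyset$, take $K=\emptyset$ and $f_1=f_0$. Otherwise $B$ is zero-dimensional.

For $x\in D$, the set $N'\cdot x$ is nonempty, hence infinite. Choose two arrows in $N'\cap G_x$ with distinct ranges, and take small compact neighbourhoods of them. Since $s$ is open and $D$ is compact, we obtain clopen subsets $E_1,\dots,E_l$ of $B$ covering $D$, compact sets $K_j^\pm\subset N'$, and vectors $a_j^\pm\in\mathbb R^m$ such that
$$E_j\subset C^\circ\cap s(K_j^+)\cap s(K_j^-),\qquad r(K_j^+)\cap r(K_j^-)=\emptyset,$$
and $|f_0-a_j^\pm|\le\varepsilon/4$ on $r(K_j^\pm)$. Let $K$ be the union of all the $K_j^\pm$.

The key observation is the following.

$(**)$ If $E\subset B\cap C^\circ$ is open in $B$, then $D\cap N^2\cdot E$ is open in $D$.

Indeed, write $E=B\cap V$ with $V\subset C^\circ$ open in $X$. By the definition of $D$, we have $D\cap N^2\cdot E=D\cap N^2\cdot V$.

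We now choose clopen subsets $D_j$ of $B$ inductively. Writing $D_{<j}=\bigcup_{i<j}D_i$, we require
$$(D\cap E_j)\setminus N^2\cdot D_{<j}\ \subset\ D_j\ \subset\ E_j\setminus (K^{-1}K)\cdot D_{<j}.\tag{9}$$
The set on the left is compact by $(**)$. The set on the right is open in $B$, and it contains the set on the left because $K^{-1}K\subset N^2$. So $D_j$ exists, since $B$ is zero-dimensional.

By the right inclusion in (9), the sets $K\cdot D_j$ are pairwise disjoint. Hence the $2l$ compact sets $K_j^\pm\cdot D_j$ are pairwise disjoint. Choose unit vectors $\xi_j$ with $|a_j^+-a_j^-+\varepsilon\xi_j|\ge\varepsilon$. By Tietze's theorem there is a continuous $h:X\to\mathbb R^m$ with
$$|h|\le\varepsilon,\qquad h=\varepsilon\xi_j\text{ on }K_j^+\cdot D_j,\qquad h=0\text{ on }K_j^-\cdot D_j.$$
Put $f_1=f_0+h$.

Let $x\in D$. By the left inclusion in (9), the set $N^2\cdot x$ contains a point $x'$ of some $D_j$. Choose $z^\pm\in K_j^\pm\cdot x'$. Both points lie in $(N^3\cdot x)\cap r(K)$, and $|f_1(z^+)-f_1(z^-)|\ge\varepsilon/2$. This proves (8).

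**Step 3: the remaining points.** Choose an open set $W\supset r(K_0\cup K)$ with $\overline W\cap C=\emptyset$. Let $O$ be the set of $x$ for which $(N^3\cdot x)\cap W$ contains two points whose $f_1$-values are more than $\varepsilon/3$ apart. This set is open, since it is a union of sets $N^3\cdot V\cap N^3\cdot V'$ with $V,V'$ open. By (8) it contains $D$.

The compact set $T\setminus O$ is therefore contained in $N^2\cdot(C^\circ\setminus B)$. So for some $\delta>0$,
$$T\setminus O\subset N^2\cdot\{z\in C^\circ:\ |\varphi(z)|>\delta\}.\tag{10}$$
Define
$$f=f_1\ \text{ on }\overline W,\qquad f=Pf_1+\varphi+\frac{\varepsilon\,\varphi}{\max(|\varphi|,\delta)}\ \text{ on }C.$$
On both sets $|f-f_0|\le3\varepsilon$. Extend $f$ continuously to $X$ with the same bound. Since $f=f_1$ on $W$, we have $Pf=Pf_1$, and the conclusion holds for $x\in O$.

For $x\in T\setminus O$, (10) gives $z\in(N^2\cdot x)\cap C$ with $|\varphi(z)|>\delta$. Then $|f(z)-Pf(z)|\ge\varepsilon$. Since $N\cdot z\subset N^3\cdot x$, the conclusion follows from (7). ∎

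**Proposition 6.** *Every compact $C\subset X$ is $m$-oscillating for $m\ge\max(1,d)$. If $G$ has enough bisections, this holds for all $m\ge1$.*

*Proof.* Given an entourage $N_0$, choose $N$ with $N^3\subset N_0$. By Lemma 4, cover $C$ by compact thin sets $T_1,\dots,T_M$, where $M=M(d)$.

Start with $g_0=0$. For $i=1,\dots,M$, obtain $g_i$ from $g_{i-1}$ by applying Lemma 5 to $T_i$ with $\varepsilon_i=100^{-i}$. Then $|g_M|\le1$ and $|g_M-g_i|\le\varepsilon_i/33$. For $x\in T_i$,
$$\operatorname{diam}g_M(N_0\cdot x)>\frac{\varepsilon_i}3-\frac{2\varepsilon_i}{33}>\frac{100^{-M}}4 .$$
The last number does not depend on $N_0$. ∎

### Proof of Theorem A

It suffices to prove the last assertion, since the first is the case $U=X$. By Proposition 6, every compact $C\subset U$ is $2n$-oscillating for $G|_U$.

It is then also $2n$-oscillating for $G$. Indeed, by Lemma 1(2), for small $N$ the set $N\cdot C$ lies in a fixed compact subset of $U$. Multiply the functions $f$ by a cutoff in $C_c(U,[0,1])$ equal to $1$ on that subset.

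Now apply Proposition 3. ∎

### Proof of the first part of Theorem C

Let $G=H\ltimes X$, and let $F$ be the fixed set of $H^\circ$. It is closed and invariant. The groupoid $G|_F$ has perfect orbits, and it has the bisections $x\mapsto(h,x)$. So $C^*(G|_F)$ is stable by Theorem A(b). By Proposition 3, it remains to show that every $x_0\notin F$ has a $1$-oscillating compact neighbourhood.

The one-parameter subgroups of $H$ generate a dense subgroup of $H^\circ$ [MZ]. So there is a one-parameter subgroup $(h_t)$ with $h_1x_0\ne x_0$. Choose a real function $\phi_0\in C_c(X)$ with $\phi_0(h_1x_0)-\phi_0(x_0)>1$, and put $\phi(x)=\int_0^1\phi_0(h_tx)\,dt$. Then
$$\frac d{dt}\phi(h_tx)=\phi_0(h_{t+1}x)-\phi_0(h_tx)>1$$
for all small $t$ and all $x$ in a compact neighbourhood $C$ of $x_0$.

Every entourage $N$ contains $V\times C$ for some identity neighbourhood $V\subset H$. Hence there is $\ell>0$ such that $\phi(N\cdot x)$ contains an interval of length $\ell$ for every $x\in C$. The function $f=\cos(2\pi\phi/\ell)$ satisfies $\operatorname{diam}f(N\cdot x)=2$ on $C$. ∎

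## 6. Sharpness

Let $q:X\to Y$ be a continuous open surjection of compact metrizable spaces. By a theorem of Blanchard ([Bl, Proposition 3.9]; see also [W]), there is a weakly continuous family of probability measures $\mu_y$ with $\operatorname{supp}\mu_y=q^{-1}(y)$. Any such family gives a Haar system $\lambda^x=\delta_x\times\mu_{q(x)}$ on the compact principal groupoid $G=X\times_YX$.

**Lemma 7.** *If $M_n(C^*(G))$ is stable, then some continuous $f:X\to\mathbb C^n$ is nonconstant on every fibre of $q$.*

*Proof.* Let $\pi_y$ be the representation of $M_n(C^*(G))$ on $L^2(\mu_y)^n$ by integral operators. Let $p\in M_n(C(G))$ be the constant function $1_n$. Then $\pi_y(p)$ is the projection onto the constants.

By Lemma 2 there are $v,w\in M_n(C(G))$ with $\|w\|\le1$, $\|pv\|<\frac12$ and $\|w^*v-p\|<\frac12$. Fix a unit vector $\xi\in\mathbb C^n$, and put
$$f(x)=\int v(x,z)\,\xi\,d\mu_{q(x)}(z).$$
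This function is continuous, and its restriction to $q^{-1}(y)$ is $\pi_y(v)\xi$. That vector has norm greater than $\frac12$, while its projection onto the constants has norm less than $\frac12$. So it is not constant. ∎

### Proof of Theorem B

We use Kelley's decompositions of hereditarily indecomposable continua [Ke]. The idea of using them to force functions to be constant on a fibre comes from the work of Levin and Rogers [LR] and Kato and Levin [KL] on open maps.

By Bing's theorem [Bi], there is a hereditarily indecomposable metric continuum $X$ of dimension $d$. In such a continuum, any two subcontinua that meet are nested. Since $\dim X=d$, there is $\delta>0$ such that $X$ has no finite open cover of multiplicity at most $d$ by sets of diameter less than $\delta$. In particular $\operatorname{diam}X\ge\delta$.

Let $\rho$ be a Whitney map on the compact space of subcontinua of $X$. Thus $\rho$ is continuous for the Hausdorff metric, vanishes on singletons, and is strictly increasing under inclusion. By compactness, choose $t>0$ such that $\rho(S)>t$ for every subcontinuum $S$ of diameter at least $\delta$. Put $Y=\rho^{-1}(t)$.

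Each singleton in a continuum $S$ is joined to $S$ by a continuous increasing path of subcontinua [Ke]. So if $\operatorname{diam}S\ge\delta$, every point of $S$ lies in a member of $Y$ contained in $S$. In particular, the members of $Y$ cover $X$. They are pairwise disjoint, because two that meet are nested and have the same value of $\rho$.

Let $q:X\to Y$ send a point to the member containing it. This map has closed graph, so it is continuous. It is open, since $q(V)=\{S\in Y:S\cap V\neq\emptyset\}$. Its fibres are nondegenerate continua. Thus $G=X\times_YX$ has perfect orbits, and $M_n(C^*(G))$ is stable for $2n\ge d$ by Theorem A(a).

Now let $2n<d$, and let $f:X\to\mathbb R^{2n}$ be continuous. We claim that some fibre of $f$ contains a continuum of diameter at least $\delta$.

Suppose not. Then each fibre of $f$ is a finite disjoint union of compact sets of diameter less than $\delta$. So each point of $f(X)$ has an open neighbourhood whose preimage is a finite disjoint union of open sets of diameter less than $\delta$. Refine these neighbourhoods to a finite open cover of $f(X)$ of multiplicity at most $2n+1\le d$. Pull this cover back and split each member into its small pieces. The resulting cover of $X$ contradicts the choice of $\delta$.

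The continuum given by the claim contains a member of $Y$. Hence every continuous $f:X\to\mathbb C^n$ is constant on some fibre of $q$. By Lemma 7, $M_n(C^*(G))$ is not stable. ∎

### Proof of the second part of Theorem C

We adapt an example of Dranishnikov [Dr]. Let $H=(\mathbb Z/2)^{\mathbb N}$ act coordinatewise by antipodal maps on
$$X=\prod_{i\ge1}S^{\,n2^i}.$$
The action is free, and $H\ltimes X\cong X\times_{X/H}X$.

Suppose $M_n(C(X)\rtimes H)$ is stable. Lemma 7 gives a continuous $f:X\to\mathbb R^{2n}$ that is nonconstant on every orbit. By compactness, $\operatorname{diam}f(Hx)$ is bounded away from zero. After a uniform approximation, we may therefore assume that $f$ depends only on the first $k$ coordinates.

Take the Fourier coefficients of $f$ at the nontrivial characters of $(\mathbb Z/2)^k$. They form a nowhere vanishing section of the real vector bundle
$$\bigoplus_{\emptyset\ne I\subset\{1,\dots,k\}}\Big(\bigotimes_{i\in I}L_i\Big)^{\oplus2n}\quad\text{over}\quad\prod_{i=1}^k\mathbb{RP}^{\,n2^i},$$
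where the $L_i$ are the tautological line bundles. The top Stiefel–Whitney class of this bundle must therefore vanish. That class is
$$\prod_{I\neq\emptyset}\Big(\sum_{i\in I}t_i\Big)^{2n}\ \in\ \mathbb F_2[t_1,\dots,t_k]\big/\big(t_i^{\,n2^i+1}:1\le i\le k\big).$$
Exactly $2^{i-1}$ sets $I$ have largest element $i$. So in the lexicographic order with $t_k>\dots>t_1$, the leading monomial of the product is $\prod_it_i^{\,n2^i}$. This monomial survives in the quotient, so the class is nonzero. This is a contradiction. ∎

## 7. Two further consequences

In this section $G$ is Hausdorff, has perfect orbits, and satisfies (a) or (b) of Theorem A.

**Coefficients.** *For every separable Fell bundle $\mathcal B$ over $G$, the algebra $M_n(C^*(G,\mathcal B))$ is stable.* This includes twisted groupoid algebras and groupoid crossed products.

To prove it, repeat the proof of Proposition 3 with $U=X$, taking $a,b$ to be compactly supported continuous sections. The scalar functions $f_i,u_i$ are unchanged, and $\Phi_\gamma$ now takes values in $\mathcal B_\gamma$. Only the assertion $\omega(N)\to0$ needs a new argument. By upper semicontinuity of the norm, the triples $(\gamma,\nu,\eta)$ with $\nu\in K$ and $\|\Phi_\gamma(\nu\eta)-\Phi_\gamma(\eta)\|\ge\varepsilon$ form a compact set. Its projection to the coordinate $\nu$ misses $X$, and hence misses some entourage. This suffices, because only $\nu\in N\cap K$ enters (5) and (6).

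**Independence of the Haar system.** *If the hypotheses hold with $n=1$, then $C^*(G)$ does not depend on the Haar system, up to isomorphism.* Indeed, the algebras of two Haar systems are Morita equivalent [MRW]. Both are separable and stable, so they are isomorphic by [BGR].
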